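# A Short Proof of the Jakobson–Newhouse Theorem on Hyperbolic Piecewise Smooth Mappings of a Rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Jakobson and Newhouse on Sinai–Ruelle–Bowen measures for hyperbolic mappings of a square with countably many branches and unbounded derivatives. The full basin, the Bernoulli property and the entropy formula are all obtained under the original hypotheses. They follow from one fact: the distribution of the itinerary of a point on a nearly horizontal curve forgets that curve, uniformly in total variation. The proof uses no invariant manifolds and no stable holonomy.

## 1 The Folklore Theorem and its two-dimensional version

The model for our subject is the following classical result on interval maps.

**Folklore Theorem.** *Let countably many disjoint open intervals $I_i$ fill $[0,1]$ up to a null set. Let $F$ agree on $I_i$ with a $C^2$ diffeomorphism $f_i$ of $\bar I_i$ onto $[0,1]$. If $\inf|f_i'|>1$ and $\sup |I_i||f_i''|/|f_i'|<\infty$, then $F$ preserves exactly one probability measure equivalent to Lebesgue measure, and this measure is ergodic.*

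Jakobson and Newhouse announced a version for invertible hyperbolic maps of the unit square $Q$ in [8]. They proved it, without invertibility, in [9]. In their terminology, the *basin* of an $F$-invariant Borel probability measure $\mu$ consists of the points $z$ such that

$$\frac1n\sum_{k=0}^{n-1}\phi(F^kz)\longrightarrow\int\phi\,d\mu\qquad\text{for every continuous }\phi:Q\to\mathbf R. \tag{1}$$

An ergodic $\mu$ whose basin has positive area is an *SRB measure*.

The proof in [9] develops a $C^2$ theory of unstable manifolds for maps with unbounded derivatives and estimates second derivatives of compositions in adapted charts. It then constructs Sinai's local measures, proves absolute continuity of the stable foliation, and applies a compactification and Hopf's argument. Finer statistical properties were obtained later under stronger assumptions on second derivatives [7], [4]; see [13] for a related construction. We know of no other proof of the whole theorem under the original hypotheses.

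We use none of these steps. Two curves which follow the same branches approach each other exponentially in the $C^0$ norm. A one-variable interpolation inequality turns this into closeness of the distributions of their itineraries (Section 6). A coupling along a single word then gives uniform loss of memory (Section 7), and every assertion of the theorem is read off from that.

Several ingredients are borrowed.

- Curves carrying regular densities are *standard pairs*, as in [2]. Coupling was brought into this field by Young [14] and applied to Anosov maps by Bressaud and Liverani [1].
- Splitting a constant off a density is Doeblin's device. We use it as Zweimüller [15] and Korepanov, Kosloff and Melbourne [11] do for expanding maps.
- Comparing two transfer operators in $L^1$ on regular densities goes back to Keller [10].
- The curvature recursion in Lemma 5.3 is standard; a version for stable curves appears in [4]. Lemma 9.2 is a variant of a theorem of Gray and Kieffer [6].
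- From [9] we keep the cone computation, the Fubini argument in Lemma 5.2, the symbolic coding, and the choice of general ergodic theorems in Section 9.

Apart from those general theorems and textbook ergodic theory, everything we use is proved below.

## 2 Geometric and hyperbolicity conditions

Let $I=[0,1]$ and $Q=I^2$. Fix $0<\alpha<1$ and $K_0>1$. We use the max norm on $\mathbf R^2$ and the associated operator norm.

For each $i$ in a finite or countable alphabet $\mathcal A=\{1,2,\dots\}$ we are given a *post*

$$E_i=\{(x,y):y\in I,\ l_i(y)\le x\le r_i(y)\}\subset Q,$$

where $l_i<r_i$ are smooth and $|l_i'|,|r_i'|\le\alpha$. The graphs of $l_i$ and $r_i$ are the *sides* of $E_i$. We are also given a $C^2$ diffeomorphism $f_i$, defined near $E_i$, which maps $E_i$ onto a *strip* $S_i\subset Q$. A strip is the region between two smooth graphs over $I$ of slope at most $\alpha$ in modulus. Different strips may overlap.

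For $z=(x,y)$ put $\delta_z(E_i)=r_i(y)-l_i(y)$. Let $\delta_{i,max}$ and $\delta_{i,min}$ be the extreme values of this width. The *geometric conditions* are:

G1. The posts have disjoint interiors.

G2. These interiors cover $Q$ up to a set of zero area.

G3. $-\sum_i\delta_{i,max}\log\delta_{i,min}<\infty$.

When $f$ denotes a branch or a composition of branches, we write $f_{1x},f_{1y},f_{2x},f_{2y}$ for the partial derivatives of its two components. The *hyperbolicity conditions* require of each $f=f_i$, on $E_i$:

H1. $|f_{2x}|+\alpha|f_{2y}|+\alpha^2|f_{1y}|\le\alpha|f_{1x}|$.

H2. $|f_{1x}|-\alpha|f_{1y}|\ge K_0$.

H3. $|f_{1y}|+\alpha|f_{2y}|+\alpha^2|f_{2x}|\le\alpha|f_{1x}|$.

H4. $|f_{1x}|-\alpha|f_{2x}|\ge K_0|\det Df|$.

The map $f_i$ takes corners to corners, and by H2 it cannot take a horizontal edge to a vertical one. So it sends one side of $E_i$ into $\{x=0\}$ and the other into $\{x=1\}$.

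Let $E_i^\circ$ be $E_i$ without its two sides. These sets are disjoint by G1, and we put $F=f_i$ on $E_i^\circ$. Let $\tilde Q$ be the set where all iterates of $F$ are defined. The *itinerary* of $z\in\tilde Q$ is the sequence $(a_0,a_1,\dots)$ with $F^kz\in E^\circ_{a_k}$.

For a word $w=a_0\dots a_{n-1}$ of length $|w|=n$, put $f_w=f_{a_{n-1}}\circ\dots\circ f_{a_0}$. We consider this map on the compact set $E_w$ defined by $E_\emptyset=Q$ and $E_{iw}=E_i\cap f_i^{-1}E_w$.

## 3 The distortion condition and the theorem

Let $|D^2f_i|$ be the largest modulus of a second partial derivative of a component of $f_i$. The *distortion condition* asks for a constant $C_0$ such that, for every $f=f_i$ and $z\in E_i$,

D1. $|D^2f(z)|\,\delta_z(E_i)\le C_0|f_{1x}(z)|$.

**Theorem 3.1** (Jakobson–Newhouse [9]). *Assume G1–G3, H1–H4 and D1. Then $F$ has an SRB measure $\mu$ whose basin has full area in $Q$. The natural extension of $(F,\mu)$ is isomorphic to a Bernoulli shift. The entropy $h_\mu(F)$ is finite, and for Lebesgue almost every $z$,*

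$$\lim_{n\to\infty}\frac1n\log|DF^n(z)|=h_\mu(F). \tag{2}$$

**Remark 3.2** The proof uses G3 only in the weaker form $-\sum_i\delta_{i,max}\log\delta_{i,max}<\infty$.

**Remark 3.3** In [9] the domain of $F$ is written as $\bigcup_i int\,E_i$. We have included the top and bottom edges of the posts, which changes no orbit starting in the open square. The theorem has to be read this way, because $\mu$ can live on a horizontal edge. This happens for the two branches $(2x,y/2)$ and $(2x-1,y/2)$.

From now on we write

$$\lambda=1/K_0,\qquad\kappa=1/(1-\alpha^2),\qquad\delta_i=\delta_{i,max}.$$

The letter $C$ stands for positive constants which depend only on $\alpha,K_0,C_0$.

## 4 Estimates of derivatives

**Lemma 4.1** *Let $f=f_w$ with $|w|=n$, and let $|s|\le\alpha$. At any point of $E_w$ put $\Lambda=f_{1x}+sf_{1y}$. Then $Df(1,s)=\Lambda\cdot(1,s')$ with $|s'|\le\alpha$, and*

$$|\Lambda|\ge\lambda^{-n},\qquad|f_{1y}|\le\alpha|f_{1x}|,\qquad|f_{1x}|\le\kappa|\Lambda|,\qquad|\det Df|\le\kappa\lambda^n|\Lambda|. \tag{3}$$

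*Moreover,*

$$|f_{1x}|\le|Df|\le C|f_{1x}|. \tag{4}$$

**Proof.** We have

$$Df(1,s)=(f_{1x}+sf_{1y},\ f_{2x}+sf_{2y}),\qquad (Df)^{-1}(s,1)=\frac{(sf_{2y}-f_{1y},\ f_{1x}-sf_{2x})}{\det Df}.$$

For $n=1$, H1 and H2 show that $Df$ preserves the cone $|v_2|\le\alpha|v_1|$ and expands its vectors by at least $K_0$. H3 and H4 show the same for $(Df)^{-1}$ and the cone $|v_1|\le\alpha|v_2|$. By the chain rule both statements hold for all $n$, with expansion $K_0^n$.

The first statement gives $|s'|\le\alpha$ and $|\Lambda|\ge\lambda^{-n}$. The second, applied to $(0,1)$, gives $|f_{1y}|\le\alpha|f_{1x}|$ and $|\det Df|\le\lambda^n|f_{1x}|$. Hence $|\Lambda-f_{1x}|\le\alpha^2|f_{1x}|$, and (3) follows.

Finally, the basis vectors $(1,0)$ and $(1,\alpha)$ have images of norm $|f_{1x}|$ and at most $2|f_{1x}|$, respectively. This gives (4). QED.

**Lemma 4.2** *For $f=f_i$ we have, on $E_i$,*

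$$|D^2f|\le C|f_{1x}|^2,\qquad|f_{1x}|^{-1}\le C\delta_i. \tag{5}$$

*Also,*

$$\sum_i\delta_i\bigl(1+\log(1/\delta_i)\bigr)<\infty. \tag{6}$$

**Proof.** Take a horizontal section of $E_i$, of length $\delta$. Its image crosses $Q$, so $|f_{1x}|=1/\delta$ at some point of the section. In particular $\delta\le\lambda$. By D1, $\log|f_{1x}|$ varies by at most $C_0$ along the section. So $e^{-C_0}\le\delta|f_{1x}|\le e^{C_0}$ there, which with D1 gives (5).

Since $\log(1/\delta_{i,min})\ge\log(1/\delta_i)\ge\log K_0$, G3 gives (6). QED.

## 5 Curves and their distortion

A *curve* will mean a $C^2$ function $g:I\to I$ with $|g'|\le\alpha$.

The functions $x-l_i(g(x))$ and $x-r_i(g(x))$ are strictly increasing, and each has a zero in $I$. So the graph of $g$ crosses $E_i$ from side to side over a single interval. By Lemma 4.1, $f_i$ maps this arc onto the graph of a curve.

By induction, each word $w$ determines a curve $g_w$ and a $C^2$ diffeomorphism $\psi_{g,w}$ from $I$ onto $J_w(g)=\{x:(x,g(x))\in E_w\}$ such that

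$$f_w(\xi,g(\xi))=(x,g_w(x))\qquad\text{for }\xi=\psi_{g,w}(x). \tag{7}$$

We have $g_{wi}=(g_w)_i$ and $\psi_{g,wi}=\psi_{g,w}\circ\psi_{g_w,i}$. Also $\psi_{g,w}'=1/\Lambda$, where $\Lambda$ is taken with $s=g'(\xi)$. So (3) and (5) give

$$|\psi'_{g,w}|\le\lambda^{|w|},\qquad|\psi'_{g,i}|\le C\delta_i. \tag{8}$$

The sign of $\psi'_{g,i}$ is the constant sign of $f_{1x}$ on $E_i$, for $f=f_i$. It does not depend on $g$.

**Lemma 5.1** *For all curves $g,h$ and all words $w$,*

$$\|\psi_{g,w}-\psi_{h,w}\|_\infty\le\kappa\|g-h\|_\infty,\qquad\|g_w-h_w\|_\infty\le\kappa\lambda^{|w|}\|g-h\|_\infty.$$

**Proof.** Put $f=f_w$ and consider the curves $g^t=g+t(h-g)$, $t\in I$. Fix $x\in(0,1)$ and write (7) for $g^t$ as

$$f\bigl(\xi(t),g^t(\xi(t))\bigr)=(x,\eta(t)).$$

The function $\xi(t)$ has a compact graph, so it is continuous. Since $\Lambda\neq0$, it is $C^1$ by the implicit function theorem. Differentiating in $t$ and solving, we get

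$$\xi'=-\frac{f_{1y}}{\Lambda}\,(h-g)(\xi),\qquad\eta'=\frac{\det Df}{\Lambda}\,(h-g)(\xi).$$

Now use (3) and integrate over $t$. The cases $x=0,1$ follow by continuity. QED.

**Lemma 5.2** *For every curve $g$ and every $n$, the intervals $J_w(g)$ with $|w|=n$ partition $I$ up to a null set. In particular, $(x,g(x))\in\tilde Q$ for almost every $x$.*

**Proof.** By induction it suffices to treat $n=1$. The intervals $J_i(g)$ have disjoint interiors because the sets $E_i^\circ$ are disjoint. Each length $|J_i(g)|$ is continuous in $g$ for the uniform norm, by Lemma 5.1, and is at most $C\delta_i$. By (6), $\sum_i|J_i(g)|$ is continuous in $g$.

For $0<\epsilon<1$, the map $(x,t)\mapsto(x,(1-\epsilon)g(x)+\epsilon t)$ embeds $Q$ in itself with Jacobian $\epsilon$. By G2 and Fubini's theorem, the sum equals $1$ for the curve $(1-\epsilon)g+\epsilon t$ for almost every $t\in I$. These curves are within $\epsilon$ of $g$, so the sum equals $1$ for $g$. QED.

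Call a curve *admissible* if it has the form $c_w$, where $c$ is a constant curve and $w$ is a word, possibly empty. If $g$ is admissible, so is every $g_w$.

**Lemma 5.3** *There is a constant $C_1>0$ such that $|\psi''_{g,i}|\le C_1|\psi'_{g,i}|$ for all admissible $g$ and all $i$.*

**Proof.** Let $f=f_i$ and write $f(x,g(x))=(X(x),Y(x))$. Then $X'=\Lambda$, and

$$X''=q_1+f_{1y}g'',\qquad Y''=q_2+f_{2y}g'',$$

where $(q_1,q_2)=D^2f\bigl((1,g'),(1,g')\bigr)$. By (3) and (5), $|q_1|,|q_2|\le C\Lambda^2$. Differentiating $Y=g_i(X)$ twice gives

$$g_i''(X)=\frac{q_2-g_i'(X)\,q_1}{\Lambda^2}+\frac{\det Df}{\Lambda^3}\,g''.$$

The first term on the right is bounded by $C$.

Iterate this formula along a word, starting from a constant curve. Both $\det Df$ and $\Lambda$ are multiplicative under composition. So by (3), a product of $m$ consecutive factors $\det Df/\Lambda^3$ has modulus at most $\kappa\lambda^{3m}$. Summing a geometric series, we find $|g''|\le C$ for all admissible $g$.

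For such $g$ it follows that $|X''|\le C\Lambda^2$. This proves the lemma, since $|\psi''_{g,i}/\psi'_{g,i}|=|X''|/\Lambda^2$ at corresponding points. QED.

## 6 Itinerary measures

For a curve $g$ and $\rho\in L^1(I)$, put

$$L_{g,w}\rho=(\rho\circ\psi_{g,w})\,|\psi'_{g,w}|.$$

The chain rule and Lemma 5.2 give

$$L_{g,wi}=L_{g_w,i}L_{g,w},\qquad\sum_{|w|=n}\|L_{g,w}\rho\|_1=\|\rho\|_1. \tag{9}$$

Fix $R=2C_1/(1-\lambda)$ and put $R_1=\lambda R+C_1$, so that $R_1<R$. Call $\rho$ *regular* if it is positive, of class $C^1$, and $|\rho'|\le R\rho$. A regular function satisfies

$$e^{-R}\int\rho\le\rho\le e^R\int\rho. \tag{10}$$

If $g$ is admissible, $\rho$ is regular and $w$ is nonempty, then $L_{g,w}\rho$ is regular, and in fact

$$|(L_{g,w}\rho)'|\le R_1L_{g,w}\rho. \tag{11}$$

For one letter this follows from (8) and Lemma 5.3 by logarithmic differentiation. For longer words it follows by induction.

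Let $\Sigma^+$ be the space of sequences $(a_0,a_1,\dots)$ in $\mathcal A$. Write $\sigma$ for the shift and $[w]$ for the cylinder of sequences beginning with $w$. For signed measures, $\|\cdot\|$ is the total variation norm.

Define $P_{g,\rho}$ to be the image of $\rho(x)\,dx$ under the map sending $x$ to the itinerary of $(x,g(x))$. Put $P_g=P_{g,1}$. Changing variables by (7), we get, for Borel sets $B\subset\Sigma^+$,

$$P_{g,\rho}\bigl([w]\cap\sigma^{-|w|}B\bigr)=P_{g_w,\,L_{g,w}\rho}(B). \tag{12}$$

The next proposition takes the place of absolute continuity of the stable foliation.

**Proposition 6.1** *There is a function $\omega$, with $\omega(\epsilon)\to0$ as $\epsilon\to0$, such that $\|P_g-P_h\|\le\omega(\epsilon)$ whenever $g,h$ are admissible and $\|g-h\|_\infty\le\epsilon$.*

We first treat a single step.

**Lemma 6.2** *Let $g,h$ be admissible with $\|g-h\|_\infty\le\epsilon$, where $\epsilon>0$, and let $\rho$ be regular. Then*

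$$\|L_{g,i}\rho-L_{h,i}\rho\|_\infty\le C\min\bigl(\delta_i,\sqrt{\delta_i\epsilon}\,\bigr)\int\rho.$$

**Proof.** Assume $\int\rho=1$, so that $\rho\le e^R$. Put

$$u(x)=\int_{\psi_{h,i}(x)}^{\psi_{g,i}(x)}\rho(s)\,ds.$$

Since $\psi'_{g,i}$ and $\psi'_{h,i}$ have the same sign, $u'=\pm(L_{g,i}\rho-L_{h,i}\rho)$. Lemma 5.1, (8) and (11) give, in turn,

$$|u|\le C\epsilon,\qquad|u'|\le C\delta_i,\qquad|u''|\le C\delta_i.$$

This settles the case $\epsilon\ge\delta_i$. Otherwise let $t=\sqrt{\epsilon/\delta_i}<1$. Any $x\in I$ lies in a subinterval of length $t$. By the mean value theorem, $|u'|\le C\epsilon/t$ at some point of that subinterval. Hence

$$|u'(x)|\le C\epsilon/t+C\delta_it=2C\sqrt{\delta_i\epsilon}.\qquad\text{QED.}$$

**Proof of Proposition 6.1.** Put $\rho_w=L_{g,w}1$, $\tau_w=L_{h,w}1$ and

$$\Delta_n=\sum_{|w|=n}\|\rho_w-\tau_w\|_1.$$

Then $\Delta_0=0$, and

$$\rho_{wi}-\tau_{wi}=L_{h_w,i}(\rho_w-\tau_w)+(L_{g_w,i}-L_{h_w,i})\rho_w.$$

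Take $L^1$ norms and sum over $i$ and over $|w|=n$. By (9) the first terms contribute $\Delta_n$. For the second terms use Lemma 6.2, noting that $\|g_w-h_w\|_\infty\le\kappa\lambda^n\epsilon$ and $\sum_w\int\rho_w=1$. We obtain

$$\Delta_{n+1}\le\Delta_n+C\sum_i\min\bigl(\delta_i,\sqrt{\delta_i\lambda^n\epsilon}\,\bigr).$$

Now $P_g[w]=\int\rho_w$ and $P_h[w]=\int\tau_w$. Since cylinders generate the Borel sets,

$$\|P_g-P_h\|=\sup_n\sum_{|w|=n}\bigl|P_g[w]-P_h[w]\bigr|\le\omega(\epsilon):=C\sum_i\sum_{n\ge0}\min\bigl(\delta_i,\sqrt{\delta_i\lambda^n\epsilon}\,\bigr).$$

Consider this series at $\epsilon=1$ and fix $i$. At most $1+\log(1/\delta_i)/\log K_0$ values of $n$ satisfy $\lambda^n>\delta_i$, and each contributes $\delta_i$. The other values contribute at most $\delta_i/(1-\sqrt\lambda)$ in all. So $\omega(1)<\infty$ by (6). Dominated convergence then gives $\omega(\epsilon)\to0$. QED.

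## 7 Loss of memory

Let $\mathcal P$ be the set of probability measures which are finite or countable sums of measures $P_{g,\rho}$, with $g$ admissible and $\rho$ regular.

Every $P\in\mathcal P$ gives positive mass to all cylinders, and $P[i]\le C\delta_i$ by (8) and (10). By (12), $\mathcal P$ contains $\sigma_*P$. It also contains each conditional measure $B\mapsto P(\sigma^{-|w|}B\mid[w])$.

**Theorem 7.1** *There are a $\sigma$-invariant probability measure $\nu$ on $\Sigma^+$ and numbers $d_n\to0$ such that*

$$\|\sigma^n_*P-\nu\|\le d_n\qquad\text{for all }P\in\mathcal P. \tag{13}$$

*Moreover $\nu[i]\le C\delta_i$, and for all words $w$ and Borel sets $B$,*

$$\bigl|\nu([w]\cap\sigma^{-|w|-n}B)-\nu[w]\,\nu(B)\bigr|\le d_n\,\nu[w]. \tag{14}$$

**Proof.** Let

$$d_n=\sup_{P,P'\in\mathcal P}\|\sigma_*^nP-\sigma_*^nP'\|.$$

These numbers decrease to a limit $d\le2$. By convexity we may take the supremum over probability measures of the form $P=P_{g,\rho}$ and $P'=P_{h,\tau}$, with $g,h$ admissible and $\rho,\tau$ regular.

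Fix one word $w$ of length $N\ge1$. Since $\psi'_{g,w}=1/\Lambda$, (10) gives

$$L_{g,w}\rho\ge b:=e^{-R}\big/\max_{E_w}|Df_w|>0.$$

Put $\theta=(1-R_1/R)\,b$. This number lies in $(0,1)$ and does not depend on $g$ or $\rho$. We have $L_{g,w}\rho-\theta\ge(R_1/R)L_{g,w}\rho$, so $L_{g,w}\rho-\theta$ is regular by (11).

By (12), $\sigma_*^NP=\sum_{|v|=N}P_{g_v,L_{g,v}\rho}$. Split the constant $\theta$ off the density in the term $v=w$, and do the same for $P'$. This gives

$$\sigma^N_*P=\theta P_{g_w}+(1-\theta)\tilde P,\qquad\sigma^N_*P'=\theta P_{h_w}+(1-\theta)\tilde P',$$

with $\tilde P,\tilde P'\in\mathcal P$. Apply $\sigma_*^n$ and subtract. Since $\|g_w-h_w\|_\infty\le\kappa\lambda^N$, Proposition 6.1 yields

$$d_{N+n}\le\theta\,\omega(\kappa\lambda^N)+(1-\theta)\,d_n.$$

Letting $n\to\infty$ and cancelling $\theta$, we get $d\le\omega(\kappa\lambda^N)$. As $N$ is arbitrary, $d=0$.

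For $P\in\mathcal P$ we have $\sigma_*^kP\in\mathcal P$, so $\|\sigma_*^{n+k}P-\sigma_*^nP\|\le d_n$. Thus $\sigma_*^nP$ converges in norm. The limit $\nu$ is invariant and independent of $P$, and it satisfies (13) and $\nu[i]\le C\delta_i$.

Applying (13) to the conditional measures of $P$, we find

$$\bigl|P([w]\cap\sigma^{-|w|-n}B)-P[w]\,\nu(B)\bigr|\le d_nP[w].$$

Replace $P$ by $\sigma_*^kP$ and let $k\to\infty$ to get (14). QED.

## 8 Construction of the SRB measure

Let $\bar\nu$ be the shift-invariant extension of $\nu$ to $\Sigma=\mathcal A^{\mathbf Z}$. By (14) it is mixing, and hence ergodic.

For $a\in\Sigma$ and $n\ge1$, put $v=a_{-n}\dots a_{-1}$, $w=a_0\dots a_{n-1}$ and

$$Z_n(a)=f_v(E_{vw}).$$

These sets are nonempty and compact, and they decrease with $n$. Each point of $Z_n(a)$ lies on the graph of $c_v$, for some constant $c$, over the interval $J_w(c_v)$. By Lemma 5.1, these curves are within $\kappa\lambda^n$ of one another. The corresponding intervals are then within $\kappa^2\lambda^n$ of one another, and have length at most $\lambda^n$. Therefore

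$$\operatorname{diam}Z_n(a)\le C\lambda^n. \tag{15}$$

So $\bigcap_nZ_n(a)$ is a single point $\pi(a)\in E_{a_0}$, and $\pi$ is continuous. From $f_{a_0}Z_{n+1}(a)\subset Z_n(\sigma a)$ we get $f_{a_0}\pi(a)=\pi(\sigma a)$. Define

$$\mu=\pi_*\bar\nu.$$

**Proposition 8.1** *For each $c\in I$, (1) holds at $z=(x,c)$ for almost every $x$.*

**Proof.** Apply Birkhoff's theorem to a countable dense set of continuous functions. For $\bar\nu$-almost every $a$ we get

$$\frac1n\sum_{k=0}^{n-1}\phi(\pi\sigma^ka)\longrightarrow\int\phi\,d\mu\qquad\text{for all continuous }\phi. \tag{16}$$

The set $Z_k(\sigma^ka)$ contains $\pi\sigma^ka$ and depends only on $a_0,\dots,a_{2k-1}$. By (15) and uniform continuity of $\phi$, the truth of (16) depends only on $(a_0,a_1,\dots)$. So (16) defines a Borel set $G\subset\Sigma^+$, with $\sigma^{-1}G=G$ and $\nu(G)=1$. By (13),

$$P_c(G)=\lim_{n\to\infty}\sigma^n_*P_c(G)=1.$$

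If $z\in\tilde Q$ has itinerary $(a_0,a_1,\dots)\in G$, then $F^kz$ also lies in $Z_k(\sigma^ka)$. So (15) and (16) give (1). QED.

**Proposition 8.2** *The measure $\mu$ is carried by $\tilde Q$, and is $F$-invariant and ergodic. The natural extension of $(F,\mu)$ is isomorphic to $(\sigma,\bar\nu)$.*

**Proof.** Fix $c$ and let $x$ be uniformly distributed on $I$. The first coordinate of $F^k(x,c)$ has density $\sum_{|w|=k}L_{c,w}1$, which is at most $e^R$ by (9) and (10). Integrate (1) over $x$, for continuous $\phi\ge0$ depending only on the first coordinate. Bounded convergence gives $\int\phi\,d\mu\le e^R\int_0^1\phi\,dx$. Hence $\mu$ gives no mass to the vertical edges of $Q$.

If $\pi(a)$ lies on a side of $E_{a_0}$, then $\pi(\sigma a)$ lies on a vertical edge of $Q$. So for $\bar\nu$-almost every $a$,

$$\pi(\sigma^ka)\in E^\circ_{a_k}\qquad\text{for all }k\in\mathbf Z. \tag{17}$$

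For such $a$ we have $\pi(a)\in\tilde Q$ and $F\pi(a)=\pi(\sigma a)$. This proves the first assertion.

The Borel map $a\mapsto(\pi\sigma^{-k}a)_{k\ge0}$ takes these sequences to backward orbits of $F$. It intertwines $\sigma$ with the natural extension of $F$, and it carries $\bar\nu$ to the invariant lift of $\mu$. It is injective, because a backward orbit determines the full orbit, which determines $a$ by (17). So it is an isomorphism. QED.

By these two propositions and Fubini's theorem, $\mu$ is an SRB measure whose basin has full area.

## 9 The Bernoulli property and the entropy formula

We use three general theorems. In the first and third, $m$ is the distribution of a stationary process. We write $a|n$ for the word $a_0\dots a_{n-1}$.

**(A)** (Friedman–Ornstein [5]) Suppose that the alphabet is finite and

$$\beta_n(m):=\sup_k\sum_{|v|=|w|=k}\bigl|m([w]\cap\sigma^{-k-n}[v])-m[w]\,m[v]\bigr|\longrightarrow0.$$

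Then the two-sided process is isomorphic to a Bernoulli shift.

**(B)** (Ornstein [12]) A mixing automorphism of a Lebesgue space is Bernoulli if an increasing sequence of Bernoulli factors of finite entropy generates its $\sigma$-algebra.

**(C)** (Shannon–McMillan–Breiman; Chung [3] for countable alphabets) If $m$ is ergodic and $-\sum_im[i]\log m[i]<\infty$, then $-\frac1n\log m[a|n]\to h_m(\sigma)$ for $m$-almost every $a$.

**Proposition 9.1** *The system $(\sigma,\bar\nu)$ is Bernoulli, and $h_\mu(F)=h_\nu(\sigma)<\infty$.*

**Proof.** For each $w$, apply (14) twice. First let $B$ be the union of those $[v]$ for which the difference in (A) is positive, and then the union of the rest. This gives $\beta_n(\nu)\le2d_n$.

Merging all letters $i\ge j$ into one letter does not increase $\beta_n$. By (A) the resulting factors are Bernoulli. They increase with $j$ and generate, so (B) applies.

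Put $p_i=\nu[i]\le C\delta_i$. Since $p_i\log(\delta_i/p_i)\le\delta_i$, (6) gives

$$-\sum_ip_i\log p_i\le\sum_i\bigl(C\delta_i\log(1/\delta_i)+\delta_i\bigr)<\infty.$$

The partition into the cylinders $[i]$ generates, so $h_\nu(\sigma)<\infty$. Passing to a natural extension preserves entropy, so $h_\mu(F)=h_{\bar\nu}(\sigma)=h_\nu(\sigma)$. QED.

**Lemma 9.2** *If $P\in\mathcal P$, then $-\frac1n\log P[a|n]\to h_\mu(F)$ for $P$-almost every $a$.*

**Proof.** Fix $k$ and define a probability measure $M$ on $\Sigma^+$ by

$$M([w]\cap\sigma^{-k}B)=P[w]\,\nu(B),\qquad|w|=k.$$

Suppose that $M(B)=0$. Since all $P[w]$ are positive, the Borel set $\sigma^kB=\bigcup_{|w|=k}\{a:wa\in B\}$ is $\nu$-null. By (13), $P(B)\le\sigma_*^kP(\sigma^kB)\le d_k$. Thus every $M$-null set has $P$-measure at most $d_k$.

We have the following three statements.

1. For $M$-almost every $a$, $-\frac1n\log M[a|n]\to h_\mu(F)$.
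2. For $M$-almost every $a$, $P[a|n]\le n^2M[a|n]$ for all large $n$.
3. For $P$-almost every $a$, $M[a|n]\le n^2P[a|n]$ for all large $n$.

The first follows from (C) applied to $\nu$. For the second, the cylinders of length $n$ which violate the inequality have total $M$-measure at most $n^{-2}$, so the Borel–Cantelli lemma applies. The third is symmetric to the second.

All three conclusions hold outside a set of $P$-measure at most $d_k$, and together they give the asserted limit. Let $k\to\infty$. QED.

**Entropy formula.** Let $z=(x,c)\in\tilde Q$ have itinerary $a$, and put $w=a|n$ and $f=f_w$. The function $L_{c,w}1=|\psi'_{c,w}|$ is regular and has integral $P_c[w]$. At the first coordinate of $F^nz$ it takes the value $1/|f_{1x}(z)|$. So (10) and (4) give

$$C^{-1}\le P_c[a|n]\cdot|DF^n(z)|\le C.$$

Lemma 9.2, applied to $P_c$, now gives (2) almost everywhere on each horizontal line. By Fubini's theorem, (2) holds almost everywhere in $Q$. This completes the proof of Theorem 3.1. QED.
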